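\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\pa}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{prop}[lemma]{{\sc Proposition}}
\newtheorem*{stab}{{\sc Stability Theorem}}
\newtheorem*{crit}{{\sc Existence Criterion}}

\begin{document}
\title[Perturbation of concave manifolds]{Holomorphic sections and
perturbation of concave manifolds: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
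\maketitle

Let $X$ be obtained from a projective manifold $M$ by removing a thin tube
around a submanifold of codimension at least three. Marinescu \cite{Ma}
proved that $X$ remains Moishezon after a small perturbation of its complex
structure, provided that an ample divisor remains complex or that $K_M$ is
positive. He deduced this Stability Theorem from an Existence Criterion, a
lower bound for $\dim H^0(D,E^k)$ as $k\to\infty$ on a concave domain $D$.
The criterion rests in turn on Demailly's spectral asymptotics \cite{De},
applied with a complete metric and a family of singular weights. Sharp
Morse inequalities on domains with boundary were found by Berman
\cite{Be2}. Other approaches are due to Liu--Marinescu--Wang \cite{LMW} and
Hsiao--Marinescu--Zhu \cite{HMZ}, whose deformation theorems are again
deduced from Morse inequalities.

We show that the Stability Theorem needs no asymptotic analysis. We fix one
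very ample bundle on $M$ and apply the Morrey--Kohn--H\"ormander identity
twice. For a thin tube this bounds the Dirichlet form on $(0,1)$--forms from
below by two integrals whose integrands are positive at every point.
Pointwise positivity survives a perturbation. Solving one $\db$--equation
for each coordinate then deforms the Kodaira embedding itself. The argument
uses no spectral theory, weight or complete metric.

The same inequality also gives a short proof of the Existence Criterion,
with a smaller constant and without Demailly's theorem. We include it in
\S3, which is not needed for the Stability Theorem.

Integration by parts in selected tangential directions goes back to
H\"ormander \cite{Ho} and Griffiths \cite{Gr}. Recent forms of it appear in
\cite{KZ}, \cite{CH} and \cite{LMW}. Deforming sections by a uniform estimate
is a classical idea of Kodaira and Spencer; see \cite{La} for related
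stability results on CR manifolds. The scaling argument of
Lemma~\ref{density} is Berman's \cite{Be1}, and Lemma~\ref{bundle} follows
Lempert \cite{Le}, as does \cite[\S3]{Ma}. All the lemmas are proved below.
The main contribution of this note is the choice of vector fields in
Lemma~\ref{tube}, which makes the integrands positive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}

Concavity is meant in the sense of Andreotti--Grauert \cite{AG}. Thus a
manifold of dimension $n$ is $q$--concave if it is exhausted by relatively
compact superlevel sets of a smooth function whose complex hessian has at
least $n-q+1$ positive eigenvalues outside a compact set. A connected
$q$--concave manifold with $q\leqslant n-1$ has at most $n$ algebraically
independent meromorphic functions \cite{An}. It is called \emph{Moishezon}
if it has $n$.

Let $(M,J)$ be a connected projective manifold of dimension $n$ and
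$A\subset M$ a compact complex submanifold. Fix a smooth function
$\rho\geqslant0$ on $M$ with zero set $A$ which, near each point of $A$, has
the form
\begin{equation}\label{rho}
\rho=\sum_{a,b=1}^m h_{ab}\,w_a\ol w_b .
\end{equation}
Here $w_1,\dots,w_m$ are part of a holomorphic coordinate system,
$A=\{w=0\}$, and $(h_{ab})$ is a smooth positive definite hermitian matrix.
The function obtained in \cite[\S4]{Ma} by patching the local functions
$|w|^2$ is of this kind. Put $X_c=\{\rho>c\}$.

\begin{stab}
Assume that $A$ has codimension at least $3$, and let $Z$ be a smooth ample
divisor on $M$. For every sufficiently small $c>0$ the following holds. If
$J'$ is a complex structure on $\ol X_c$ which is sufficiently close to $J$
in the $\cC^\infty$ topology and preserves $T(Z)$, then $(X_c,J')$ is a
pseudoconcave Moishezon manifold. When $K_M$ is positive, the condition on
$T(Z)$ can be dropped.

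Moreover, let $E'$ be the bundle $[Z]$, respectively the canonical bundle,
of the structure $J'$. There is an integer $k$, independent of $c$ and $J'$,
such that sections of $(E')^k$ over $X_c$ embed $\ol X_{3c}$ in a projective
space.
\end{stab}

The neighbourhoods $V$ of $A$ that we remove are the tubes $\{\rho<c\}$,
exactly as in the proof in \cite[\S4]{Ma}. Some condition on the shape of
$V$ has to be understood, since otherwise $M\smallsetminus V$ could have a
ball as a component. For an arbitrary $V$ inside such a tube, the theorem
applies to the subdomain $X_c$ of $M\smallsetminus V$.

For the second result let $D=\{\f<0\}$ be a relatively compact smooth domain
in a complex manifold of dimension $n$, with $d\f\neq0$ on $\pa D$, and put
$\cL=\imath\pa\db\f$. Let $(E,h)$ be a holomorphic line bundle whose
curvature form $\Theta=\imath\mathbf{c}(E)$ is positive near $\ol D$. We
measure lengths and areas with the metric $\Theta$. Let $\kappa_\pm$ be the
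least constants with
$-\kappa_-\Theta\leqslant\cL\leqslant\kappa_+\Theta$ on $\ol D$.

\begin{crit}
Assume that the Levi form of $\pa D$ has at least two negative eigenvalues.
Choose $T>0$ such that $\Theta+T\cL$ has at least two negative eigenvalues
on each complex tangent space of $\pa D$. Then
\begin{multline}\label{crit}
\liminf_{k\to\infty}k^{-n}\dim H^0(D,E^k)\geqslant
\frac1{n!}\int_D\Bigl(\frac{\Theta}{2\pi}\Bigr)^n\\
-\frac{T(\kappa_-T-1)(1+\kappa_+T)^{n-2}}{(2\pi)^n}
\int_{\pa D}|\pa\f|^2\,\frac{dS}{|d\f|}\,.
\end{multline}
\end{crit}

This contains the criterion of \cite{Ma} with its explicit constant. There
one fixes a metric $\om$ for which three eigenvalues of $\cL$ are at most
$3-2n$ near $\pa D$. Let $\mu$ be the least number with
$\Theta\leqslant\mu\om$ on $\ol D$, and put $T=2+4(n-1)\mu$. The constant
that multiplies $\int_{\pa D}dS/|d\f|$ in \cite{Ma} is
\[
(2\pi)^{-n}\bigl(\sqrt{\kappa_-T}-1\bigr)\,
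T(\kappa_-T-1)(1+\kappa_+T)^{n-2}\max_{\pa D}|\pa\f|^2 .
\]
Since $n\geqslant3$, at each boundary point we have
$T\cL\leqslant-24\,\Theta$ on a subspace of dimension three. Hence this $T$
is admissible in \eqref{crit}, and the additional factor
$\sqrt{\kappa_-T}-1$ exceeds $3$.

The factor $1/n!$ in \eqref{crit} appears in the proof in \cite{Ma} but is
omitted from the statement in the arXiv version. It is necessary, as
$\mathcal O(1)$ on the complement of a small ball in $\mathbb P^n$ shows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The basic inequality}

Let $D=\{\f<0\}$ and $\cL$ be as above, and let $\om$ be any hermitian
metric near $\ol D$. Put $dV=\om^n/n!$ and $d\sigma=dS/|d\f|$. Consider a
$(1,0)$ vector field $W=\sum W^j\pa_j$ with coefficients in a hermitian
holomorphic vector bundle $G$. We call $W$ \emph{tangential} if
$\sum\f_jW^j=0$ on $\pa D$. For a real form
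$\Psi=\imath\sum\Psi_{j\bar l}\,dz_j\wedge d\ol z_l$ we write
\[
\Psi(W)=\sum_{j,l}\Psi_{j\bar l}\langle W^j,W^l\rangle,\qquad
|W|^2=\om(W).
\]
We also put
\[
S(W)=\sum_{j,l}\langle\pa_{\bar l}W^j,\pa_{\bar j}W^l\rangle .
\]
This is a real contraction of the tensor $\db W$ with its conjugate, so it
can be computed from the components of $\db W$ in any frame.

The volume form defines a metric on the anticanonical bundle $K^{-1}$. In
holomorphic coordinates, let $\delta_j$ be the Chern derivative of
$G\otimes K^{-1}$ in the direction $\pa_j$. Let
$\widetilde R_{j\bar l}=[\delta_j,\pa_{\bar l}]$ be its curvature, and put
$\dv W=\sum\delta_jW^j$. The Morrey--Kohn--H\"ormander identity reads as
follows.

\begin{lemma}\label{mkh}
If $W$ is smooth on $\ol D$ and tangential, then
\[
\|\dv W\|^2=\int_D\Bigl(S(W)+\sum_{j,l}
\langle\widetilde R_{j\bar l}W^j,W^l\rangle\Bigr)dV
+\int_{\pa D}\cL(W)\,d\sigma .
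\]
\end{lemma}

\begin{proof}
The vector field
$\sum_l\langle\dv W,W^l\rangle\pa_{\bar l}
-\sum_{j,l}\langle\pa_{\bar l}W^j,W^l\rangle\pa_j$
is globally defined. Its divergence is
$|\dv W|^2-S(W)-\sum\langle\widetilde R_{j\bar l}W^j,W^l\rangle$.
On $\pa D$ it sends $\f$ to
$-\sum\f_j\langle\pa_{\bar l}W^j,W^l\rangle$. This equals $\cL(W)$, as one
sees by differentiating the relation $\sum\f_jW^j=0$ in the tangential
direction $\ol W$. Now apply the divergence theorem.
\end{proof}

Let $F$ be a hermitian holomorphic line bundle with curvature form $R$. To
an $F$--valued $(0,1)$--form $u$ we associate the $F$--valued field $v$
given by $u_{\bar l}=\sum\om_{j\bar l}v^j$, so that $|v|=|u|$. If $u$ is
smooth on $\ol D$, it lies in $\Dom\db^*$ exactly when $v$ is tangential,
and then $\db^*u=-\dv v$. Set
\[
Q(u)=\|\db u\|^2+\|\db^*u\|^2,\qquad \Dom Q=\Dom\db\cap\Dom\db^* .
\]
The forms in $\Dom Q$ that are smooth on $\ol D$ are dense in $\Dom Q$ for
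the graph norm; see \cite{Ho} or \cite[Lemma 3.5.1]{MM}.

\begin{prop}\label{basic}
Let $\{L_\alpha\}$ be a finite family of smooth tangential $(1,0)$ vector
fields on $\ol D$. Every $u\in\Dom Q$ which is smooth on $\ol D$ satisfies
\[
2Q(u)\geqslant\int_D I\,dV+\int_{\pa D}I_b\,d\sigma,
\]
where
\begin{align*}
I&=|\db v|^2+R(v)-C_0|v|^2
-\sum_\alpha\Bigl(S(L_\alpha\otimes v)
+\bigl(R(L_\alpha)+C_0|L_\alpha|^2\bigr)|v|^2\Bigr),\\
I_b&=\cL(v)-\sum_\alpha\cL(L_\alpha)|v|^2 .
\end{align*}
The constant $C_0$ depends only on bounds for the torsion and the curvature
of $\om$.
\end{prop}

\begin{proof}
In coordinates which are orthonormal at a given point,
\[
|\db v|^2-S(v)=\sum_{j<l}|\pa_{\bar l}v^j-\pa_{\bar j}v^l|^2
\leqslant2|\db u|^2+C|v|^2,
\]
where $C$ accounts for the torsion. Lemma~\ref{mkh} with $G=F$ and $W=v$
therefore gives
\[
2Q(u)\geqslant\int_D\bigl(|\db v|^2+R(v)-C_0|v|^2\bigr)dV
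+\int_{\pa D}\cL(v)\,d\sigma .
\]
The same lemma with $G=T^{1,0}\otimes F$ and $W=L_\alpha\otimes v$ gives
\[
0\leqslant\int_D\Bigl(S(L_\alpha\otimes v)
+\bigl(R(L_\alpha)+C_0|L_\alpha|^2\bigr)|v|^2\Bigr)dV
+\int_{\pa D}\cL(L_\alpha)|v|^2\,d\sigma .
\]
Subtract these last integrals from the right side of the previous
inequality.
\end{proof}

At each point, $I$ is a hermitian form in the pair $(v,\db v)$. To compute
it, write $\ol Lv$ for the value of $\db v$ on $\ol L$. The product rule
gives
\begin{equation}\label{prod}
S(L\otimes v)=|\ol Lv|^2+2\re\langle v,\ol{L'}v\rangle+S(L)|v|^2,
\qquad L'=\sum_{j,l}\ol{L^l}\,(\pa_{\bar l}L^j)\,\pa_j .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Existence Criterion}

We use the metric $\om=\Theta$. For $\ve>0$ put $t=Te^{\f/\ve}$ and equip
$E$ with the metric $he^{-\ve t}$. It is smooth on $\ol D$ and has curvature
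\[
\Theta_\ve=\Theta+t\cL+(t/\ve)\,\imath\pa\f\wedge\db\f .
\]
We keep $\ve$ small and fixed until the last step, and constants may depend
on it. All forms take values in $F=E^k$.

\begin{lemma}\label{collar}
There are a compact set $K\subset D$ and a constant $C$ such that, for large
$k$ and all $(0,1)$--forms $u\in\Dom Q$,
\[
k\int_{D\smallsetminus K}|u|^2\,dV\leqslant C\bigl(Q(u)+\|u\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in\pa D$. On $\ker\pa\f(x)$ the forms $\Psi=\cL$ and
$\Psi=\Theta+T\cL$ have the same eigenvectors, and the two lowest
eigenvalues of each are negative. Let $e_1,e_2$ be corresponding orthonormal
eigenvectors. For $\tau<1$ close to $1$, both forms satisfy
$\Psi(v)>\bigl(\Psi(\tau e_1)+\Psi(\tau e_2)\bigr)|v|^2$ for
$0\neq v\in\ker\pa\f(x)$. Extend $e_1,e_2$ to orthonormal sections of
$\ker\pa\f$ near $x$; the inequality persists.

Multiply finitely many such pairs $\tau e_1,\tau e_2$ by cut--off functions
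whose squares add up to $1$ on $\pa D$ and to at most $1$ elsewhere. We
obtain tangential fields $L_\alpha$, independent of $\ve$, and $\delta>0$
such that $\sum|\ol L_\alpha v|^2\leqslant(1-\delta)|\db v|^2$ and
\begin{equation}\label{psi}
\Psi(v)>\sum_\alpha\Psi(L_\alpha)|v|^2
\quad\text{on $\pa D$, for $0\neq v\in\ker\pa\f$.}
\end{equation}

For $\Psi=\cL$ this says that $I_b\geqslant0$. For $\Psi=\Theta+T\cL$ it
says that $\Theta_\ve-\sum\Theta_\ve(L_\alpha)\Theta$ is positive on
$\ker\pa\f$ along $\pa D$. If $\ve$ is small, the term
$(T/\ve)\,\imath\pa\f\wedge\db\f$ makes this form positive definite along
$\pa D$, hence on a neighbourhood $U$ of $\pa D$. By \eqref{prod} we have
$|\db v|^2-\sum S(L_\alpha\otimes v)\geqslant-C|v|^2$. As $R=k\Theta_\ve$,
it follows that $I\geqslant k|v|^2/C$ on a smaller $U$ for large $k$.

Now apply Proposition~\ref{basic} to $\chi u$, where $\chi$ is supported in
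$U$ and equals $1$ near $\pa D$. Since
$Q(\chi u)\leqslant C(Q(u)+\|u\|^2)$, the lemma follows for smooth $u$, and
in general by density.
\end{proof}

Let $\Box=\db^*\db$ act on $L^2(D,E^k)$. Let $\cE^0_k$ be its spectral
subspace for the interval $[0,1]$, and put $\cE^1_k=\db\cE^0_k$. The kernel
of $\db$ on $\cE^0_k$ consists of holomorphic sections, so
\begin{equation}\label{rank}
\dim H^0(D,E^k)+\dim\cE^1_k\geqslant\dim\cE^0_k .
\end{equation}
Let $\cD$ be the elliptic differential operator given by $\db$ plus its
formal adjoint. For $s\in\cE^0_k$ the numbers
$\|\cD^js\|^2=\langle\Box^js,s\rangle$ do not increase with $j$. Hence
\begin{equation}\label{low}
\|\cD^ju\|\leqslant\|u\|\qquad(u\in\cE^q_k,\ q=0,1,\ j\geqslant0).
\end{equation}
Moreover $\cE^1_k\subset\Dom Q$, and $Q(u)\leqslant\|u\|^2$ on $\cE^1_k$.

Let $B^q_k(x)$ be the sum of $|u(x)|^2$ over an orthonormal basis of
$\cE^q_k$. Equivalently, it is the sum, over the components in an
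orthonormal frame at $x$, of the supremum of the squared component on the
unit ball of $\cE^q_k$. Applying Lemma~\ref{collar} to the basis of
$\cE^1_k$ we get
\begin{equation}\label{dims}
\dim\cE^0_k=\int_DB^0_k\,dV,\qquad
\Bigl(1-\frac{2C}k\Bigr)\dim\cE^1_k\leqslant\int_KB^1_k\,dV .
\end{equation}

Let $\lam_1\leqslant\dots\leqslant\lam_n$ be the eigenvalues of
$\Theta_\ve$, and put $\Lambda=(2\pi)^{-n}|\lam_1\cdots\lam_n|$. Set
$D(0)=\{\lam_1>0\}$ and $D(1)=\{\lam_1<0<\lam_2\}$.

\begin{lemma}\label{density}
The functions $k^{-n}B^1_k$ are uniformly bounded on $K$. At each point of
$D$,
\[
\limsup_{k\to\infty}k^{-n}B^1_k\leqslant\Lambda\,\mathbf 1_{D(1)},\qquad
\liminf_{k\to\infty}k^{-n}B^0_k\geqslant\Lambda\,\mathbf 1_{D(0)} .
\]
\end{lemma}

\begin{proof}
Choose coordinates centred and orthonormal at $x\in D$, and a holomorphic
frame $e$ of $E$ with $|e|^2=e^{-\phi}$, where $\phi=\phi_0+O(|z|^3)$ and
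$\phi_0=\sum\lam_j|z_j|^2$. Rescale forms by replacing each coefficient
$g(z)$ by $k^{-n/2}g(z/\sqrt k)$. The $L^2$ norm and the coefficients of
$k^{-1/2}\cD$ then converge, smoothly on compact subsets of $\C^n$, to those
of the flat metric with weight $e^{-\phi_0}$. The interior elliptic
estimates and Sobolev's lemma give
\begin{equation}\label{sob}
|u(x)|^2\leqslant Ck^n\sum_{j=0}^{n+1}k^{-j}\|\cD^ju\|^2 ,
\end{equation}
locally uniformly in $x$. With \eqref{low} this proves the uniform bound.

The same estimates show that, after rescaling, any sequence of unit vectors
$u_k\in\cE^1_k$ is bounded in $\cC^\infty_{\rm loc}(\C^n)$. By \eqref{low},
every limit $f=\sum f_j\,d\ol z_j$ of a subsequence is closed and coclosed
for the flat data, and $\|f\|\leqslant1$. We have to bound $|f_j(0)|$.

Put $\lam^\pm=\max(\pm\lam,0)$. Let $P_l=\pa_{\bar l}$ if
$\lam_l\geqslant0$, and $P_l=\pa_l-\lam_l\ol z_l$ if $\lam_l<0$. For
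compactly supported functions $g$, integration by parts gives
$\|\pa_{\bar l}g\|^2=\|P_lg\|^2+\lam_l^-\|g\|^2$. Let $\chi$ be a cut--off
function. Lemma~\ref{mkh} for the flat data then yields
\[
Q(\chi f)=\sum_{j,l}\|P_l(\chi f_j)\|^2
+\sum_j\Bigl(\lam_j^++\sum_{l\neq j}\lam_l^-\Bigr)\|\chi f_j\|^2 .
\]
The left side is $O(\sup|d\chi|^2)$. Letting $\chi$ tend to $1$ we find that
$P_lf_j=0$ for all $j,l$, and that $f_j=0$ unless
$\lam_j\leqslant0\leqslant\lam_l$ for all $l\neq j$.

Thus $g_j=f_j\exp\sum\lam_l^-|z_l|^2$ is holomorphic or antiholomorphic in
each variable, and
\[
\int_{\C^n}|g_j|^2e^{-\sum|\lam_l||z_l|^2}
\prod_l\imath\,dz_l\wedge d\ol z_l\leqslant1 .
\]
The sub--mean value inequality gives $|f_j(0)|^2\leqslant\Lambda$, also when
$\Lambda=0$. So $f_j(0)$ can be nonzero only for $j=1$ and $x\in D(1)$. This
proves the bound for $B^1_k$.

Let now $x\in D(0)$ and $s=\chi e^{\otimes k}$, where $\chi=1$ near $x$ and
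$\phi\geqslant\lam_1|z|^2/2$ on the support of $\chi$. Then $|s(x)|=1$ and
$\|s\|^{-2}\sim k^n\Lambda$, while $\|\Box^js\|$ decays exponentially in $k$
for each $j\geqslant1$. Write $s=s'+s''$ with $s'\in\cE^0_k$ and
$s''\perp\cE^0_k$. The spectral theorem gives
$\|\cD^js''\|\leqslant\|\Box^{j+1}s\|$, so $|s''(x)|\to0$ by \eqref{sob}.
Therefore $B^0_k(x)\geqslant|s'(x)|^2/\|s'\|^2\geqslant(1-o(1))k^n\Lambda$.
\end{proof}

By \eqref{rank}, \eqref{dims} and Fatou's lemma,
\begin{equation}\label{morse}
\liminf_{k\to\infty}k^{-n}\dim H^0(D,E^k)\geqslant
\int_{D(0)}\Lambda\,dV-\int_{D(1)}\Lambda\,dV .
\end{equation}
Finally let $\ve\to0$. Since $\Theta_\ve\to\Theta$ pointwise in $D$, the
lower limit of the first integral is at least $(2\pi)^{-n}\int_DdV$.

For the second, note that $0<t\leqslant T$, and that $\kappa_+\geqslant0$
because $\f$ has an interior minimum. On $D(1)$ we have
$1-\kappa_-t\leqslant\lam_1<0$, so $\kappa_-t>1$. The min--max principle
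gives, on $D(1)$,
\begin{gather*}
|\lam_1|\leqslant\kappa_-T-1,\qquad
0<\lam_2\leqslant\dots\leqslant\lam_{n-1}\leqslant1+\kappa_+T,\\
\lam_n\leqslant1+\kappa_+T+(t/\ve)|\pa\f|^2
\leqslant(t/\ve)\bigl(|\pa\f|^2+\ve\kappa_-(1+\kappa_+T)\bigr).
\end{gather*}
By the coarea formula, the measures $(t/\ve)\,dV$ converge weakly on $\ol D$
to $T\,d\sigma$. Hence \eqref{morse} implies \eqref{crit}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Line bundles under perturbation}

We use the Newlander--Nirenberg theorem with parameters, in the following
form \cite{Ha}. If complex structures $J_\nu$ on a closed ball of $\C^n$
converge in $\cC^\infty$ to the standard one, then for large $\nu$ there are
$J_\nu$--holomorphic coordinates on the ball which converge in $\cC^\infty$
to the standard coordinates.

\begin{lemma}\label{bundle}
Let $J_\nu\to J$ in $\cC^\infty_{\rm loc}$ be complex structures on a
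manifold $Y$, and let $D\Subset Y$. Let $E,E_\nu$ be either the canonical
bundles of $J,J_\nu$, or the bundles defined by a smooth divisor $Z$ whose
tangent bundle is preserved by all the $J_\nu$. For large $\nu$ one can
identify $E_\nu$ with $E$ near $\ol D$, as smooth bundles, so that suitable
local holomorphic frames of $E_\nu$ converge in $\cC^\infty$ to local
holomorphic frames of $E$.
\end{lemma}

\begin{proof}
Cover $\ol D$ by finitely many polydiscs $U_\alpha$, each relatively compact
in a coordinate ball with coordinates $z_\alpha$. Let
$z_\alpha^\nu\to z_\alpha$ be $J_\nu$--holomorphic coordinates. We claim
that $E$ and $E_\nu$ are given by cocycles such that
$g^\nu_{\alpha\beta}\to g_{\alpha\beta}$ in $\cC^\infty$ near
$\ol U_\alpha\cap\ol U_\beta$. For the canonical bundles take the Jacobian
determinants.

In the case of a divisor we may assume that each ball either misses $Z$ or
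meets it in $\{z_1=0\}$; we drop the index $\alpha$ from the coordinates. If
it misses $Z$, put $g_\alpha=g^\nu_\alpha=1$. Otherwise $Z$ is, near
$\ol U_\alpha$, a graph $z_1^\nu=p^\nu(z_2^\nu,\dots,z_n^\nu)$ with
$p^\nu\to0$. The function $p^\nu$ is holomorphic because $J_\nu$ preserves
$T(Z)$. Put $g_\alpha=z_1$ and $g^\nu_\alpha=z_1^\nu-p^\nu$. The
$J_\nu$--holomorphic functions $g^\nu_{\alpha\beta}=g^\nu_\alpha/g^\nu_\beta$
converge to $g_{\alpha\beta}=g_\alpha/g_\beta$ away from $Z$. By Cauchy's
formula in $z_1^\nu$ they also converge across $Z$. This proves the claim.

Take a partition of unity $\{\theta_\gamma\}$ near $\ol D$ subordinate to
$\{U_\gamma\}$ and, with the principal branch of the logarithm, set
\[
f^\nu_\alpha=\exp\sum_\gamma\theta_\gamma
\log\bigl(g^\nu_{\alpha\gamma}/g_{\alpha\gamma}\bigr).
\]
Then $f^\nu_\alpha\to1$ and
$f^\nu_\alpha/f^\nu_\beta=g^\nu_{\alpha\beta}/g_{\alpha\beta}$. The required
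identification is $\{s_\alpha\}\mapsto\{f^\nu_\alpha s_\alpha\}$.
\end{proof}

Under this identification the operators $\db_\nu$ of $E_\nu^k$ converge to
the operator $\db$ of $E^k$. The curvature forms of a fixed hermitian metric
converge as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Stability Theorem}

Put $r=\sqrt\rho$. Along $A$ the form $\imath\pa\db\rho$ is semipositive
with kernel $T^{1,0}A$. Choose a hermitian metric $\om$ on $M$ for which its
nonzero eigenvalues along $A$ equal $1$. The fields that we insert in
Proposition~\ref{basic} are modelled on
$|w|^{-3/2}(\ol w_b\,\pa/\pa w_a-\ol w_a\,\pa/\pa w_b)$.

\begin{lemma}\label{tube}
There are finitely many smooth $(1,0)$ fields $L_\alpha$ on
$M\smallsetminus A$ with $L_\alpha\rho=0$, and a constant $C$, such that
\begin{gather}
\sum_\alpha|L_\alpha|^2\leqslant\frac Cr,\qquad
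\sum_\alpha(\imath\pa\db\rho)(L_\alpha)\geqslant\frac2r-C,\label{t1}\\
\sum_\alpha S(L_\alpha\otimes v)\leqslant
\Bigl(\frac3{2r}+C\Bigr)|\db v|^2
-\Bigl(\frac1{3r^3}-\frac C{r^2}\Bigr)|v|^2\label{t2}
\end{gather}
for every smooth local section $v$ of a hermitian holomorphic vector bundle.
\end{lemma}

\begin{proof}
Near a point of $A$, where the codimension is $m\geqslant3$, take a smooth
orthonormal frame $e_1,\dots,e_n$ of $T^{1,0}M$ such that
$e_{m+1},\dots,e_n$ are tangent to $A$ along $A$. Put $\xi_l=e_l\rho$. The
indices $a,b$ run from $1$ to $m$. By \eqref{rho} and the choice of $\om$,
\[
\xi_l=O(r),\qquad \ol e_l\xi_a=\delta_{al}+O(r),\qquad
|\xi|^2:=\sum_a|\xi_a|^2=r^2+O(r^3).
\]
For $a<b$ define
\[
L=L_{ab}=r^{-3/2}(\xi_be_a-\xi_ae_b).
\]
Then $L\rho=0$. Both $\sum|L_{ab}|^2$ and $\sum(\imath\pa\db\rho)(L_{ab})$
equal $(m-1)/r+O(1)$, which gives \eqref{t1} near the point.

The $e_j$--component of $\db L$ in the direction $\ol e_l$ is
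\begin{equation}\label{dL}
r^{-3/2}(\delta_{ja}\delta_{lb}-\delta_{jb}\delta_{la})
-\tfrac34\,r^{-2}\,\ol\xi_l\,L^j+O(r^{-1/2}).
\end{equation}
Using $\sum\xi_jL^j=0$, we find that the three terms of \eqref{prod} are
given by
\begin{align*}
r^3|\ol Lv|^2&=|\ol\xi_b\,\ol e_av-\ol\xi_a\,\ol e_bv|^2,\\
r^3L'&=-\ol\xi_ae_a-\ol\xi_be_b+O(r^2),\\
r^3S(L)&=-2+\tfrac32\,r^{-2}\bigl(|\xi_a|^2+|\xi_b|^2\bigr)+O(r).
\end{align*}
Put $y=\sum_a\xi_a\,\ol e_av$, so that $|y|\leqslant|\xi|\,|\db v|$. Sum
over $a<b$ and use Lagrange's identity for the first line. Up to an error
$O(r^3|\db v|^2+r|v|^2)$, the sum $r^3\sum S(L_{ab}\otimes v)$ equals
\[
|\xi|^2\sum_a|\ol e_av|^2-|y|^2-2(m-1)\re\langle v,y\rangle
-(m-1)\bigl(m-\tfrac32\bigr)|v|^2 .
\]
Since $2(m-1)|v|\,|y|\leqslant\frac32|y|^2+\frac23(m-1)^2|v|^2$, this is at
most
\[
\tfrac32|\xi|^2|\db v|^2-\tfrac16(m-1)(2m-5)|v|^2
\leqslant\tfrac32|\xi|^2|\db v|^2-\tfrac13|v|^2 .
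\]
This gives \eqref{t2} near the point.

Cover $A$ by finitely many such neighbourhoods, and take subordinate
cut--off functions $\theta$ whose squares add up to $1$ near $A$. Let the
$L_\alpha$ be all the fields $\theta L_{ab}$. The derivatives of $\theta$
contribute only to the error term in \eqref{dL}, so the main terms above are
simply multiplied by $\theta^2$. Thus \eqref{t1} and \eqref{t2} hold near
$A$. Away from $A$ they hold by compactness if $C$ is large.
\end{proof}

Let $E$ be $[Z]$ or $K_M$, according to the case considered, with a metric
of positive curvature. Let $C_0$ be a constant for which
Proposition~\ref{basic} holds for $(J,\om)$ on $M$ and for all
$\cC^\infty$--close data. By Kodaira's embedding theorem we can fix $k$ such
that $F=E^k$ is very ample and its curvature satisfies
$R\geqslant(C_0+2)\,\om$. This $k$ will not change.

Let $D=X_{2c}$, $\f=2c-\rho$ and $r_0=\sqrt{2c}$. We take $c$ so small that
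on $\{0<\rho\leqslant3c\}$ we have $d\rho\neq0$ and $\imath\pa\db\rho$ has
at least $n-\dim A\geqslant3$ positive eigenvalues. The sets $X_t$ with
$0<t\leqslant3c$ are then connected, because $M\smallsetminus A$ is.

Apply Proposition~\ref{basic} to the fields $(3r_0/5)^{1/2}L_\alpha$. On
$\ol D$ we have $r\geqslant r_0$, and on $\pa D$ we have
$\cL\geqslant-(1+Cr_0)\,\om$. By Lemma~\ref{tube}, with constants
independent of $c$,
\begin{align*}
I&\geqslant\Bigl(1-\frac9{10}-Cr_0\Bigr)|\db v|^2
+\Bigl(2+\frac{3r_0}5\Bigl(\frac1{3r^3}-\frac C{r^2}\Bigr)\Bigr)|v|^2,\\
I_b&\geqslant\Bigl(\frac65-1-Cr_0\Bigr)|v|^2 .
\end{align*}
The function $1/(3r^3)-C/r^2$ is bounded below on $r>0$. Hence, for all
sufficiently small $c$,
\begin{equation}\label{pos}
I\geqslant\tfrac1{20}|\db v|^2+|v|^2\ \text{ on $\ol D$},\qquad
I_b\geqslant\tfrac1{10}|v|^2\ \text{ on $\pa D$}.
\end{equation}

Fix such a $c$. It suffices to consider a sequence $J_\nu\to J$ of complex
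structures on $\ol X_c$ as in the theorem, and to prove the conclusion for
large $\nu$. Identify $F_\nu=E_\nu^k$ with $F$ near $\ol D$ by
Lemma~\ref{bundle}, and keep the same fibre metric. Averaging the riemannian
metric of $\om$ under $J_\nu$ gives hermitian metrics $\om_\nu\to\om$.
Replace each of our fields by its $(1,0)$--part for $J_\nu$ and, using a
cut--off near $\pa D$, subtract its component orthogonal to
$\ker\pa_\nu\rho$. The new fields are tangential and converge in
$\cC^\infty$ to the old ones.

The coefficients of the hermitian forms $I$ and $I_b$ for these data
converge uniformly to those for $J$. By \eqref{pos}, for large $\nu$ they
satisfy $I\geqslant\frac12|v|^2$ and $I_b\geqslant0$.
Proposition~\ref{basic} and density give
\[
\|u\|^2\leqslant4\,Q_\nu(u),\qquad u\in\Dom Q_\nu .
\]
By the Hilbert space argument of \cite[\S1.1]{Ho}, every $\db_\nu$--closed
$L^2$ form $g$ of type $(0,1)$ on $D$ with values in $F_\nu$ is then equal
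to $\db_\nu f$ for a section $f$ with $\|f\|\leqslant2\|g\|$.

Let $s\in H^0(M,F)$. Then $\db_\nu s\to0$ in $\cC^\infty(\ol D)$. Solve
$\db_\nu f_\nu=\db_\nu s$ with $\|f_\nu\|\leqslant2\|\db_\nu s\|$. By the
interior elliptic estimates, $f_\nu\to0$ in $\cC^\infty_{\rm loc}(D)$. Thus
$s_\nu=s-f_\nu$ is a holomorphic section of $F_\nu$ on $D$, and
$s_\nu\to s$. Apply this to a basis $s^0,\dots,s^N$ of $H^0(M,F)$. The maps
$[s^0_\nu:\dots:s^N_\nu]$ converge on $\ol X_{3c}$ to the Kodaira embedding,
so they are embeddings there for large $\nu$.

It remains to pass from $D$ to $X_c$. For large $\nu$ the form
$\imath\pa_\nu\db_\nu\rho$ still has at least $n-\dim A$ positive
eigenvalues on $\{c\leqslant\rho\leqslant2c\}$. So $(X_c,J_\nu)$ is
$(\dim A+1)$--concave, and for $c<t\leqslant2c$ the Levi form of $\pa X_t$
has a negative eigenvalue at every point. By Levi's classical extension
theorem, holomorphic functions on a smooth domain extend across any boundary
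point where the Levi form has a negative eigenvalue. The local extensions
patch together by uniqueness, so a holomorphic section of $F_\nu$ on $X_t$
extends to $X_{t'}$ for some $t'<t$. The extensions being unique, the
infimum of the levels reached is itself reached, and so it must be $c$.

The quotients $s^j_\nu/s^0_\nu$ are therefore meromorphic on $(X_c,J_\nu)$.
At a point of $X_{3c}$ where $s^0_\nu\neq0$, some $n$ of them are local
coordinates, so these are algebraically independent. Hence $(X_c,J_\nu)$ is
Moishezon.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
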